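\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\wt{\operatorname{wt}}
\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\Fm{\mathrm{F}^{\uparrow}}
\def\Fsm{\mathrm{F}^{\uparrow\!\uparrow}}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}
\newtheorem*{notation}{Notation}

\title[Mixed moments of Wishart matrices and Hurwitz numbers]{Mixed moments of $\beta$-Wishart matrices\\ and signed Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the joint cumulants of traces of integer powers of a $\beta$-Wishart matrix, for every $\beta>0$, every covariance, and exponents of both signs. They are convergent generating series of signed monotone walks in the symmetric group. The two formulae of Cunden, Dahlqvist and O'Connell for the LUE and the inverse LUE are the case of $\beta=2$, identity covariance and exponents of one sign. From the main result we derive: i) a similar description of the mixed cumulants of the Jacobi $\beta$-ensemble, ii) the full large-$N$ expansion of the Laguerre cumulants for arbitrary complex exponents and, iii) a reciprocity between strictly and weakly monotone Hurwitz numbers, in every genus and for any number of cycles.
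\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Mixed moments and an integrality conjecture}

Negative moments of Wishart matrices describe the delay times of a chaotic cavity~\cite{BFB}, and positive moments enumerate maps. Cunden, Dahlqvist and O'Connell~\cite{CDO} gave the two families parallel descriptions. For a complex Wishart matrix $W$ with identity covariance, they proved that the cumulants of traces of powers of $W$ generate strictly monotone double Hurwitz numbers, and that those of $W^{-1}$ generate weakly monotone ones.

Their theorem has since been carried over to the Jacobi unitary ensemble by Gisonni, Grava and Ruzza~\cite{GGR2}. Ruzza~\cite{Ruzza} extended it to the Laguerre and Jacobi $\beta$-ensembles, using the $b$-Hurwitz numbers of Chapuy and Do\l\k{e}ga~\cite{CD,BCD}; see also~\cite{CDOs}. For a general covariance, the moments of $W$ and those of $W^{-1}$ are known when $\beta=1,2$; see~\cite{GLM,Matsumoto}. In each of these results \emph{all the exponents have the same sign}.

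\begin{notation}
We write $[n]=\{1,\dots,n\}$, $\Tr$ for the trace of $N\times N$ matrices, $\tr=N^{-1}\Tr$, and $C_\ell$ for the joint cumulant of $\ell$ random variables. For $x\in(0,\infty)^N$ and $m\in\Z$ we put $p_m(x)=\sum_ix_i^m$, so that $p_0=N$. For a list of integers $\nu$, of length $\#\nu$, we put $p_\nu=\prod_jp_{\nu_j}$.
\end{notation}

Less is known about \emph{mixed} moments, in which $W$ and $W^{-1}$ occur together. Cases of low degree appear in statistics~\cite{vR}. For $\beta=2$ and identity covariance, Gisonni, Grava and Ruzza~\cite{GGR1} obtained generating series of mixed cumulants from a Riemann--Hilbert problem, without a combinatorial interpretation. Their tables suggested the following statement, where $W$ has $cN$ degrees of freedom.

\begin{conj}[\cite{GGR1}, after Proposition 1.2]\label{conj}
For all nonzero integers $k_1,\dots,k_\ell$, the large-$N$ expansion of $N^{2\ell-2}C_\ell(\tr W^{k_1},\dots,\tr W^{k_\ell})$ lies in $\Z[c,(c-1)^{-1}][[N^{-2}]]$.
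\end{conj}

We determine what these integers count, and we do so for every $\beta>0$ and every covariance.

\subsection{The $\beta$-Wishart and Laguerre ensembles}

Fix $\beta>0$ and a real number $M>N-1$, and set
\[
a=\frac2\beta,\qquad b=a-1,\qquad \gamma=M-N-b,\qquad c=\frac MN,\qquad \bar c=\frac\gamma N=c-1-\frac bN .
\]
Let $\Sigma$ be a positive definite matrix with eigenvalues $\sigma=(\sigma_1,\dots,\sigma_N)$. The \emph{$\beta$-Wishart ensemble} with covariance $\Sigma$~\cite{DEKV} is the probability measure on $(0,\infty)^N$ with density proportional to
\begin{equation}\label{eq:density}
\mathcal B(-x/a,\sigma^{-1})\,\omega_M(x),\qquad \omega_M(x)=\prod_{i<j}|x_i-x_j|^\beta\prod_ix_i^{\gamma/a}.
\end{equation}
Here $\mathcal B={}_0F_0^{(a)}$ is the multivariate Bessel function, recalled in Section~\ref{sec:main}. We regard the $x_i$ as the eigenvalues of a matrix $X$, and we put $W=X/N$.

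For $\beta=1,2,4$ and integer $M$, one can take $X=\Sigma^{1/2}GG^\dagger\Sigma^{1/2}$, where $G$ is an $N\times M$ standard Gaussian matrix with real, complex or quaternion entries. For $\Sigma=I$ the Bessel factor equals $e^{-\sum_ix_i/a}$, and~\eqref{eq:density} is the \emph{Laguerre $\beta$-ensemble}. The LUE is its case $\beta=2$, and the time-delay problem is its case $\bar c=1$.

\subsection{Statement of results}

\begin{notation}
For a list of exponents $k=(k_1,\dots,k_\ell)$ we put $\kappa=k_1+\dots+k_\ell$ and
\[
\cC(k)=(N^2/a)^{\ell-1}\,C_\ell(\tr W^{k_1},\dots,\tr W^{k_\ell}).
\]
Suppose that the $k_q$ are nonzero integers. Let $n_-$ and $n_+$ be the sums of $|k_q|$ over the negative and the positive exponents, and let $n=n_-+n_+$. Divide $[n]$ into intervals $I_q$ of sizes $|k_q|$. Those with $k_q<0$ come first, and within each sign they follow the order of the list. A letter $i\in I_q$ has the \emph{sign} $\eps(i)=\sgn k_q$, and a set $C\subset[n]$ has the \emph{charge} $\eps(C)=\sum_{i\in C}\eps(i)$. Let $\alpha\in S_n$ be the permutation whose cycles are the intervals, run downwards: $\alpha(i)=i-1$, except that $\alpha(\min I_q)=\max I_q$. Permutations are composed from right to left.
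\end{notation}

A \emph{walk of type $k$} with $r\ge0$ steps is a sequence $w=(\pi_0,\tau_1,\pi_1,\dots,\tau_r,\pi_r)$ in $S_n$, where $\pi_0=\alpha$ and $\tau_t=(j_t\ i_t)$ with $j_t<i_t$, such that
\begin{enumerate}
\item[(i)] $i_1\le i_2\le\dots\le i_r$, and no positive letter occurs twice among the $i_t$;
\item[(ii)] $j_t$ and $\pi_{t-1}(j_t)$ have the same sign;
\item[(iii)] if $i_t$ and $j_t$ lie in different cycles of $\pi_{t-1}$, then $\pi_t=\pi_{t-1}\tau_t$ (a \emph{join}); otherwise, either $\pi_t=\pi_{t-1}\tau_t$ (a \emph{cut}) or $\pi_t=\pi_{t-1}$ (a \emph{pause}).
\end{enumerate}
The \emph{sign} of the walk is $\sgn w=\prod_t\eps(i_t)\eps(j_t)$. Its \emph{profile} $\nu(w)$ is the multiset of the charges of the cycles of $\pi_r$, zeros included. Each $\tau_t$ draws an edge between the intervals that contain $i_t$ and $j_t$, and $w$ is \emph{connected} if the resulting graph on $[\ell]$ is connected. A step that merges two components of this graph is necessarily a join. Hence a connected walk has $\ell-1+g$ joins for some $g\ge0$, which we call its \emph{genus}. If it has $h$ pauses and profile $\nu$, counting cycles gives
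\begin{equation}\label{eq:RH}
r=\ell+\#\nu-2+2g+h .
\end{equation}

\begin{thm}\label{thm:main}
Let $\beta>0$, let $\Sigma$ be positive definite, and let $k_1,\dots,k_\ell$ be nonzero integers. If $n_-\geq1$, assume that
\begin{equation}\label{eq:range}
\gamma>(1+|b|)(n_--1).
\end{equation}
Then, with $r$ given by~\eqref{eq:RH},
\begin{equation}\label{eq:main}
\cC(k)=\sum_{g,h\ge0}\Big(\frac a{N^2}\Big)^{g}\Big(\frac bN\Big)^{h}\sum_{\nu}\sum_{s=0}^{n_+}\mathrm H^{s}_{g,h}(k,\nu)\,\frac{c^{\,n_+-s}}{\bar c^{\,n_-+r-s}}\prod_j\tr\Sigma^{\nu_j}.
\end{equation}
The signed Hurwitz number $\mathrm H^s_{g,h}(k,\nu)$ is the sum of $\sgn w$ over the connected walks of type $k$, profile $\nu$ and genus $g$ that have $h$ pauses and $s$ steps with $i_t$ positive. The inner sums are finite, and the series converges absolutely.
\end{thm}

Suppose that $\beta=2$ and $k=\pm\mu$ for a partition $\mu$. Then pauses have weight zero, condition (ii) is void and every walk has sign $+1$. What remains are the transitive, strictly or weakly monotone products $\alpha\tau_1\cdots\tau_r$. For $\Sigma=I$ we recover~\cite[Theorem 1]{CDO}, where both sides are multiplied by the size of the conjugacy class of $\alpha$.

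For $\beta\le2$ the range~\eqref{eq:range} cannot be enlarged. It reads $\gamma>a(n_--1)$, which by~\eqref{eq:density} is exactly the condition for $\prod_{k_q<0}\tr W^{k_q}$ to be integrable.

For exponents of one sign, our walks are another model for $b$-Hurwitz numbers, alongside the non-orientable maps of~\cite{CD,BCD,Ruzza} and the construction of~\cite{CoD}. The new content of Theorem~\ref{thm:main} is the mixed case, which is governed by condition (ii) and by the sign. We have not found it in the literature, even for the LUE.

The proof replaces the Weingarten calculus of~\cite{CDO} by the Dunkl--Laplace transform~\cite{BF,Rosler,BR}. Extracting moments with Dunkl operators is an established technique, see e.g.~\cite{BCG}. The operator~\eqref{eq:D} that results is, on polynomials, the one used in~\cite{CD}. Dunkl operators on power sums of both signs were studied by Sergeev and Veselov~\cite{SV}. The relative weights $1,a,b$ of cuts, joins and pauses are those of the Markov chain of Diaconis and Hanlon~\cite{DH}. Our contribution is Lemma~\ref{lem:key}, which realises the operator inside $S_n$ when both signs are present.

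Expanding $1/\bar c$ in powers of $b/N$ gives the following.

\begin{cor}\label{cor:int}
Let $\Sigma=I$ and fix $c>1$. For large $N$, $\cC(k)$ is a convergent power series in $1/N$ with coefficients in $\Z[b,c,(c-1)^{-1}]$. For $\beta=2$ only even powers occur, so Conjecture~\ref{conj} holds.
\end{cor}

The conjecture by itself could also be approached by combining~\cite[Proposition 1.2]{GGR1} with the estimates of~\cite{BG}, but this would not identify the coefficients.

\begin{ex}
Let $k=(-1,2)$, so that $\alpha=(1)(3\ 2)$. After the join $(1\ 2)$ we have $\pi_1(1)=3$ and $\pi_1(2)=1$, and (ii) forbids any further step. The connected walks are therefore the single joins $(1\ 2)$ and $(1\ 3)$. Both have sign $-1$ and profile $(1)$, so
\[
\cC(-1,2)=-\frac{2c}{\bar c}\,\tr\Sigma .
\]
For the LUE this is the value found in~\cite{GGR1}.
\end{ex}

\begin{ex}
A walk of type $(-2)$ is a string of pauses and cut--join pairs, possibly followed by one last cut. Summing the geometric series, we get
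\[
\EE\Tr X^{-2}=\frac{p_{-2}(\sigma)+\gamma^{-1}p_{-1}(\sigma)^2}{\gamma^2\,(1-b\gamma^{-1}-a\gamma^{-2})}=\frac{\gamma\Tr\Sigma^{-2}+(\Tr\Sigma^{-1})^2}{\gamma(\gamma+1)(\gamma-a)} .
\]
For $\beta=1$ this is classical~\cite{vR}.
\end{ex}

\begin{ex}
Signs cannot be avoided. Take $\Sigma=I$ and $k=(-1,-1,4)$, and sort the walks with $g=h=0$ by the number ($0$, $1$ or $2$) of steps $(1\ 2)$. The limit of $\cC(k)$ is
\[
\frac{12c^2+12c}{(c-1)^2}-\frac{8c^3+12c^2}{(c-1)^3}-\frac{8c^3+24c^2+8c}{(c-1)^4}=\frac{4c(c+1)(c^2-7c+1)}{(c-1)^4},
\]
which changes sign on $(1,\infty)$.
\end{ex}

Theorem~\ref{thm:main} will be deduced from a formula for moments. If a walk $w$ has $r$ steps, $s$ of them with $i_t$ positive, define
\[
\wt_M(w)=\sgn(w)\;a^{\#\text{joins}}\,b^{\#\text{pauses}}\;M^{n_+-s}\,(M-N-b)^{-(n_-+r-s)} .
\]

\begin{thm}\label{thm:mom}
Under the hypotheses of Theorem~\ref{thm:main},
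\begin{equation}\label{eq:mom}
\EE\,p_k(x)=\sum_w\wt_M(w)\,p_{\nu(w)}(\sigma).
\end{equation}
The sum runs over all walks of type $k$ and converges absolutely.
\end{thm}

Since $\sigma$ is arbitrary, this formula can be iterated, and this gives access to the \emph{Jacobi $\beta$-ensemble}. For $L>M+N-1$, the latter has density proportional to $\omega_M(x)\prod_i(1-x_i)^{(L-M-N-b)/a}$ on $(0,1)^N$.

A \emph{double walk} is a pair $(w,w')$, where $w$ is a walk of type $-k$ and $w'$ is a walk of type $-\nu(w)$. Here the zeros of $\nu(w)$ are discarded, and its other entries are listed in the order of the least letters of their cycles. The empty type has one walk, of weight $1$. Let $f$ be $\#\nu(w')$ plus the number of discarded zeros. Every letter of $w'$ comes from a final cycle of $w$, hence from a component of the graph of $w$. The double walk is \emph{connected} if the steps of $w'$ link all these components together.

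\begin{prop}\label{prop:Jac}
Let $k$ and $M$ be as in Theorem~\ref{thm:main}, and assume also that $L>(1+|b|)(n_+-1)$. In the Jacobi $\beta$-ensemble,
\[
C_\ell(p_{k_1},\dots,p_{k_\ell})=(-1)^n\sum_{(w,w')\ \mathrm{connected}}\wt_{N+b-L}(w)\,\wt_M(w')\,N^f .
\]
A double walk with $\ell-1+g$ joins and $h$ pauses contributes $\pm a^{\ell-1+g}b^hN^{2-\ell-2g-h}$ times a monomial in $c$, $1/\bar c$, $N/L$ and $(L-N-b)/N$, and $g\geq0$.
\end{prop}

This lifts the restriction on signs in~\cite{GGR2,Ruzza}.

We return to the Laguerre ensemble and drop the assumption that the exponents are integers. Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a list of positive integers. Denote by $\Fsm_{g,h,r}(\mu)$ and $\Fm_{g,h,r}(\mu)$ the numbers of connected walks of type $\mu$ and $-\mu$, respectively, with genus $g$, $h$ pauses and $r$ steps. For $h=0$ these are the strictly and weakly monotone double Hurwitz numbers with a fixed starting permutation, summed over the profiles $\nu$ of length $r+2-2g-\ell$.

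\begin{thm}\label{thm:complex}
The number $\Fsm_{g,h,r}(\mu)$ is a polynomial in $\mu$ of degree at most $2r$. Let $\Sigma=I$, and fix $\beta>0$, $c>1$ and $k\in\C^\ell$. For every integer $m\ge0$, as $N\to\infty$,
\begin{equation}\label{eq:complex}
\cC(k)=\sum_{2g+h\le m}\Big(\frac a{N^2}\Big)^{g}\Big(\frac bN\Big)^{h}\sum_{r\ge0}\Fsm_{g,h,r}(k)\,c^{\kappa-r}+O(N^{-m-1}),
\end{equation}
and each series in $r$ converges absolutely.
\end{thm}

Thus the strictly monotone formula of~\cite{CDO}, read as a polynomial in the exponents, governs all exponents. The existence of an expansion comes from the work of Borot and Guionnet~\cite{BG}; what we add is its coefficients. Single moments $\EE\tr W^k$ with complex $k$ were studied in~\cite{CMOS} for $\beta=1,2,4$.

At negative integers we now have two expansions of the same quantity. Their comparison gives a reciprocity between strict and weak monotonicity, reminiscent of the one for order polynomials~\cite{Stanley}.

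\begin{cor}\label{cor:rec}
For all $g,h,r\ge0$ and all positive integers $\mu_1,\dots,\mu_\ell$ with sum $n$,
\[
\Fsm_{g,h,r}(-\mu)=\sum_{t=0}^r\sum_{j=0}^h\binom{n+r-1}{r-t}\binom{r-t}{h-j}\,\Fm_{g,j,t}(\mu).
\]
\end{cor}

The system is unitriangular, so each family of numbers determines the other. The relations between the two families in~\cite{CDO} are of a different kind, and are limited to $\ell=1$, or to $\ell=2$ in genus zero. As an illustration, $\Fsm_{0,0,r}(k)=\frac1{r+1}\binom kr\binom{k-1}r$ is a Narayana number. At $k=-2$ the Corollary reads $\binom{r+2}2=\binom{r+1}1+\binom{r+1}2$.

\section{Proofs}

\subsection{Proof of the main Theorem}\label{sec:main}

Let $s_{ij}$ exchange the $i$th and $j$th variables of a function, with $s_{ii}=1$. The Dunkl operators are
\[
T_i=\frac{\partial}{\partial y_i}+\frac1a\sum_{j\ne i}\frac{1}{y_i-y_j}(1-s_{ij}).
\]
The Dunkl kernel $E(x,y)$ is the analytic solution of $T_iE=x_iE$, $i\in[N]$, with $E(x,0)=1$. The Bessel function is $\mathcal B(x,y)=\frac1{N!}\sum_{\rho\in S_N}E(\rho x,y)$. We write $\delta(x)=x_1\cdots x_N$, and $P_\lambda$ for the Jack polynomial with parameter $a$. We use the following facts; in this subsection (b) is needed only for $\lambda=0$.

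\begin{prop}[{\cite[Sections 2 and 3]{Rosler}, \cite[Section 3]{BR}}]\label{prop:Dunkl}
Let $x,y\in(0,\infty)^N$.

\textup{(a)} One has $E(\rho x,\rho y)=E(x,y)$ for $\rho\in S_N$, $E(tx,y)=E(x,ty)$ for $t\in\R$, and $0<E(-x,y)\le e^{-p_1(x)\min_iy_i}$. If $\varphi\,e^{-tp_1}$ is integrable on $(0,\infty)^N$ for all $t>0$, then $\int\varphi(x)E(-x,y)\,dx$ is analytic in $y$, and $T_i$ may be applied under the integral.

\textup{(b)} For $M>N-1$ and any partition $\lambda$ with at most $N$ parts,
\[
\int P_\lambda(x)\,\mathcal B(-x,y)\,\omega_M(x)\,dx=d_{N,\beta}\prod_{i=1}^N\Gamma\Big(\lambda_i+\frac{M-i+1}a\Big)\,P_\lambda(y^{-1})\,\delta(y)^{-M/a},
\]
where $d_{N,\beta}>0$ depends only on $N$ and $\beta$.
\end{prop}

For a function $f$, not necessarily symmetric, put
\[
\cL f(\sigma)=\cL_Mf(\sigma)=Z_M^{-1}\,\delta(\sigma)^{-M/a}\int f(x)\,E(-x/a,\sigma^{-1})\,\omega_M(x)\,dx .
\]
By (a), $\cL$ commutes with permutations of the variables, and $E$ can be replaced by $\mathcal B$ when $f$ is symmetric. By (b), we can choose the constant $Z_M$ so that $\cL1=1$. Then $\cL f=\EE f(x)$ for symmetric $f$.

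\begin{notation}
Let $V_m$ be the span of the Laurent monomials in $N$ variables whose exponents are all at least $-m$. For an integer $m\le0$, the symbol $\sum_{q=1}^m$ means $-\sum_{q=m+1}^0$. Finally,
\[
D=a\,\sigma_1\frac\partial{\partial\sigma_1}+\sum_{j\ge2}\frac{\sigma_j}{\sigma_1-\sigma_j}(1-s_{1j}).
\]
\end{notation}

With this convention, for every $\eta\in\Z^N$,
\begin{equation}\label{eq:mono}
\frac{\sigma_j}{\sigma_1-\sigma_j}(1-s_{1j})\,\sigma^\eta=\sigma^\eta\sum_{q=1}^{\eta_1-\eta_j}(\sigma_j/\sigma_1)^q .
\end{equation}
Summing over $j\geq 2$ and using $a-1=b$, we find for every $m\in\Z$ and every list of integers $\nu$ that
\begin{equation}\label{eq:D}
D(\sigma_1^mp_\nu)=\sum_{q=1}^m\sigma_1^{m-q}p_qp_\nu+bm\,\sigma_1^mp_\nu+a\sum_j\nu_j\,\sigma_1^{m+\nu_j}\prod_{l\ne j}p_{\nu_l}.
\end{equation}

\begin{lem}\label{lem:inter}
Let $m\ge0$ be an integer with $\gamma>a(m-1)$. Then $\cL$ and $D$ map $V_m$ to itself, $M+D$ is injective on $V_m$, and
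\begin{equation}\label{eq:inter}
\cL(x_1f)=\sigma_1(M+D)\cL f,\qquad f\in V_m .
\end{equation}
\end{lem}

\begin{proof}
The hypothesis is equivalent to $M-am>N-1$, and it ensures that Proposition~\ref{prop:Dunkl}(a) applies to $\varphi=f\omega_M$. Put $y=\sigma^{-1}$. Since $-aT_1E(-x/a,y)=x_1E(-x/a,y)$ and $\delta$ is symmetric,
\[
\cL(x_1f)=\delta(y)^{M/a}(-aT_1)\big(\delta(y)^{-M/a}\cL f\big)=(M/y_1-aT_1)\cL f .
\]
In the variables $\sigma$ one has $-aT_1=\sigma_1D$, and~\eqref{eq:inter} follows.

By~\eqref{eq:mono}, $D$ preserves $V_0$ and $V_m$. Starting from $\cL1=1$, formula~\eqref{eq:inter} and its conjugates under $S_N$ show that $\cL_M$ preserves $V_0$, for every $M>N-1$. For $f\in V_0$, the function $\cL_M(\delta^{-m}f)$ is a constant multiple of $\delta^{-m}\cL_{M-am}f$. Hence $\cL_M$ preserves $V_m$.

Order the monomials $\sigma^\eta$ lexicographically by the pair $(\sum_i\eta_i^2,\eta_1)$. By~\eqref{eq:mono},
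\[
(M+D)\sigma^\eta=\big(M+a\eta_1-\#\{j:\eta_j>\eta_1\}\big)\sigma^\eta+\text{strictly smaller monomials}.
\]
On $V_m$ the diagonal coefficient is at least $M-am-N+1>0$. This proves injectivity.
\end{proof}

We now lift $D$ to the symmetric group. Fix the type $k$, and let $A_i$ be the set of $\pi\in S_n$ that agree with $\alpha$ on all letters larger than $i$. Thus $A_0=\{\alpha\}$. Put
\[
\theta_\pi(j)=\tfrac12\big(\eps(j)+\eps(\pi(j))\big).
\]
This equals $\eps(j)$ if $j$ and $\pi(j)$ have the same sign, and vanishes otherwise. Define a linear operator $K_i$ on the span of $A_i$ by
\[
K_i\pi=\eps(i)\sum_{j<i}\theta_\pi(j)\times
\begin{cases}
\pi\cdot(j\ i)+b\,\pi&\text{if $i,j$ lie in the same cycle of $\pi$,}\\
a\,\pi\cdot(j\ i)&\text{otherwise.}
\end{cases}
\]
It is the weighted sum of all the steps with larger letter $i$ that (ii) and (iii) allow. For $\beta=2$ and exponents of one sign, it is multiplication by a Jucys--Murphy element.

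Let $i\geq1$ and $\pi\in A_i$, and let $e$ be the largest letter of the interval containing $i$. The cycle of $\pi$ through $i$ has the form
\begin{equation}\label{eq:cycle}
C_0=(e\ \ e-1\ \cdots\ i\ \ v_1\ \cdots\ v_d),\qquad d\ge0,\quad v_1,\dots,v_d<i .
\end{equation}
The other cycles are the later intervals and some cycles $C_1,C_2,\dots$ contained in $[i-1]$. We define
\[
\phi_i(\pi)=\sigma_1^{\eps(C_0\cap[i])}\prod_{l\ge1}p_{\eps(C_l)}(\sigma)\ \in V_{n_-},\qquad \phi_0(\alpha)=1,
\]
and extend $\phi_i$ linearly.

\begin{lem}\label{lem:key}
\textup{(a)} If $i$ is negative and $\pi\in A_i$, then
\[
(M+D)\phi_i(\pi)=\phi_i\big((\gamma-K_i)\pi\big).
\]
\textup{(b)} If $i$ is positive and $\pi\in A_{i-1}$, then
\[
\sigma_1(M+D)\,\sigma_1^{-1}\phi_i(\pi)=\phi_i\big((M+K_i)\pi\big).
\]
\end{lem}

\begin{proof}
Write $\nu_l=\eps(C_l)$. Right multiplication by $(v_t\ i)$ cuts $C_0$ into $(v_1\cdots v_t)$ and $(e\cdots i\ v_{t+1}\cdots v_d)$. Right multiplication by $(j\ i)$ with $j\in C_l$ merges $C_l$ into $C_0$.

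(a) All the letters up to $e$ are negative. So $\eps(i)\theta_\pi(j)=1$ for every $j<i$, the cycle $C_l$ has $-\nu_l$ letters, and $\phi_i(\pi)=\sigma_1^{-d-1}p_\nu$. Therefore
\[
\phi_i(K_i\pi)=\sum_{t=1}^d\sigma_1^{t-d-1}p_{-t}p_\nu+bd\,\sigma_1^{-d-1}p_\nu-a\sum_j\nu_j\sigma_1^{\nu_j-d-1}\prod_{l\ne j}p_{\nu_l}.
\]
Compare this with~\eqref{eq:D} for $m=-d-1$, where the first sum also has a term with $p_0=N$. We obtain $D\phi_i(\pi)=-(N+b)\phi_i(\pi)-\phi_i(K_i\pi)$, which is (a).

(b) Put $m_t=\eps(v_1)+\dots+\eps(v_t)$ and $m=m_d$, so that $\phi_i(\pi)=\sigma_1^{m+1}p_\nu$. We claim that for every function $\psi$ on $\Z$,
\begin{equation}\label{eq:tele}
\sum_{t=1}^d\theta_\pi(v_t)\,\psi(m_t)=\sum_{q=1}^m\psi(q).
\end{equation}
We may assume that $d\ge1$. With $v_{d+1}=e$, we have
\[
\theta_\pi(v_t)=\mathbf 1\{v_t\text{ is positive}\}-\mathbf 1\{v_{t+1}\text{ is negative}\}.
\]
The letter $v_{d+1}$ is positive. So is $v_1$, because $\pi\in A_{i-1}$ forces $v_1=\alpha(i)$. The left side of~\eqref{eq:tele} is thus
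\[
\sum_{t\in[d]:\ \eps(v_t)=1}\psi(m_t)-\sum_{t\in[d]:\ \eps(v_t)=-1}\psi(m_{t-1}).
\]
The function $\Psi(j)=\sum_{q=1}^j\psi(q)$ satisfies $\Psi(j)-\Psi(j-1)=\psi(j)$ for all $j\in\Z$. Hence the index $t$ contributes $\Psi(m_t)-\Psi(m_{t-1})$, whatever the sign of $v_t$. The sum telescopes to $\Psi(m)$, and~\eqref{eq:tele} is proved.

The cut at $v_t$ produces $\sigma_1^{m+1-m_t}p_{m_t}p_\nu$. By~\eqref{eq:tele}, the cuts contribute $\sum_{q=1}^m\sigma_1^{m+1-q}p_qp_\nu$ to $\phi_i(K_i\pi)$. By~\eqref{eq:tele} with $\psi=1$, the pauses contribute $bm\,\sigma_1^{m+1}p_\nu$. Since $\pi$ preserves $C_j$, the sum of $\theta_\pi$ over $C_j$ is $\nu_j$, and the joins with $C_j$ contribute $a\nu_j\sigma_1^{m+1+\nu_j}\prod_{l\ne j}p_{\nu_l}$. By~\eqref{eq:D}, the total is $\sigma_1D(\sigma_1^mp_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
Since $a\le1+|b|$, Lemma~\ref{lem:inter} applies with $m=n_-$. For the same reason, $K_i$ has norm at most $(1+|b|)(i-1)$ with respect to the $\ell^1$ norm on the span of $A_i$. By~\eqref{eq:range} we may define $\xi_0=\alpha$ and
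\begin{equation}\label{eq:xi}
\xi_i=\begin{cases}
(\gamma-K_i)^{-1}\xi_{i-1}=\sum_{t\ge0}\gamma^{-t-1}K_i^t\,\xi_{i-1}&\text{if $i$ is negative,}\\
(M+K_i)\,\xi_{i-1}&\text{if $i$ is positive.}
\end{cases}
\end{equation}
Expanding these operators yields each walk exactly once, so $\xi_n=\sum_w\wt_M(w)\,\pi_r$. The bound $(1+|b|)(i-1)$ also holds for the total absolute weight of the steps available at $i$, so this sum converges absolutely.

Let $S=\sum_{j=1}^Ns_{1j}$, so that $S(\sigma_1^mp_\nu)=p_mp_\nu$. Put $R_i=S$ if $i>1$ is the least letter of its interval, and $R_i=1$ otherwise. For $\pi\in A_{i-1}$ we have
\begin{equation}\label{eq:shift}
\phi_i(\pi)=\sigma_1^{\eps(i)}R_i\,\phi_{i-1}(\pi).
\end{equation}
Indeed, if $i$ is the least letter of its interval, then this interval is a cycle of $\pi$. If it is not, then $\pi(i)=i-1$, and $i$ lies in the cycle of $i-1$.

Define $f_0=1$ and $f_i=x_1^{\eps(i)}R_if_{i-1}$. Then $f_i\in V_{n_-}$ and $Sf_n=p_k$. We show by induction that $\cL f_i=\phi_i(\xi_i)$, the case $i=0$ being clear. The induction hypothesis and~\eqref{eq:shift} give
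\[
\cL(R_if_{i-1})=\sigma_1^{-\eps(i)}\phi_i(\xi_{i-1}).
\]
If $i$ is positive, \eqref{eq:inter} and Lemma~\ref{lem:key}(b) yield
\[
\cL f_i=\sigma_1(M+D)\sigma_1^{-1}\phi_i(\xi_{i-1})=\phi_i(\xi_i).
\]
If $i$ is negative, \eqref{eq:inter} and Lemma~\ref{lem:key}(a) yield
\[
(M+D)\cL f_i=\sigma_1^{-1}\cL(R_if_{i-1})=\phi_i(\xi_{i-1})=(M+D)\phi_i(\xi_i).
\]
Both $\cL f_i$ and $\phi_i(\xi_i)$ lie in $V_{n_-}$, where $M+D$ is injective, so they are equal.

Finally $\EE\,p_k=S\cL f_n=S\phi_n(\xi_n)$, which is the right side of~\eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use monotonicity as in~\cite{CDO}. The components of the graph of a walk form a set partition of $[\ell]$. For each block $B$, the set $\bigcup_{q\in B}I_q$ is stable under all the $\pi_t$. After an increasing relabelling, the steps within this set form a connected walk of type $(k_q)_{q\in B}$. Conversely, given a connected walk for each block, (i) leaves exactly one way of interleaving their steps. The weights and the factors $p_{\nu(w)}$ are multiplicative over the blocks.

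Thus~\eqref{eq:mom}, applied to every sublist of $k$, has the form of the moment--cumulant relations. These determine the cumulants, so
\[
C_\ell(\Tr X^{k_1},\dots,\Tr X^{k_\ell})=\sum_{w\ \mathrm{connected}}\wt_M(w)\,p_{\nu(w)}(\sigma).
\]
To obtain $\cC(k)$, multiply by $a^{1-\ell}N^{\ell-2-\kappa}$. Substitute $M=cN$, $\gamma=\bar cN$ and $p_m(\sigma)=N\tr\Sigma^m$. A walk of genus $g$ with $h$ pauses then carries the factor $a^gb^hN^{\ell-2-r+\#\nu}$, which equals $a^gb^hN^{-2g-h}$ by~\eqref{eq:RH}. Since $\#\nu\le n$, there are finitely many walks for each pair $(g,h)$.
\end{proof}

\subsection{From Wishart to Jacobi}

Jack polynomials extend to weakly decreasing $\lambda\in\Z^N$ by the rule $P_{\lambda+(1,\dots,1)}=\delta P_\lambda$. They satisfy $P_\lambda(x^{-1})=P_{\lambda^*}(x)$, where $\lambda^*_i=-\lambda_{N+1-i}$; see~\cite[Section 2]{Ruzza}. Kadell's integral~\cite{Kadell} states that, for a partition $\lambda$, the integral of $P_\lambda$ against the unnormalised Jacobi density is
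\[
P_\lambda(1,\dots,1)\prod_{i=1}^N\frac{\Gamma(\lambda_i+(M-i+1)/a)}{\Gamma(\lambda_i+(L-i+1)/a)}
\]
times a constant depending only on $N$, $\beta$ and $L-M$.

\begin{proof}[Proof of Proposition~\ref{prop:Jac}]
Consider the rational function of $M$
\[
[M]_\lambda=\prod_{i=1}^Na^{\lambda_i}\,\frac{\Gamma(\lambda_i+(M-i+1)/a)}{\Gamma((M-i+1)/a)} .
\]
Let $\lambda_N\ge-n_-$. Apply Proposition~\ref{prop:Dunkl}(b) and Kadell's integral to the polynomial $\delta^{n_-}P_\lambda$, with $M$ and $L$ lowered by $an_-$. This gives
\begin{equation}\label{eq:eigen}
\cL_MP_\lambda=[M]_\lambda P_\lambda,\qquad \EE_{\mathrm{Jacobi}}P_\lambda=\frac{[M]_\lambda}{[L]_\lambda}\,P_\lambda(1,\dots,1).
\end{equation}
Since $\delta^{n_-}p_k$ is a symmetric polynomial, there is a finite expansion $p_k=\sum_\lambda\zeta_\lambda P_\lambda$ with $\lambda_N\ge-n_-$ and $\sum_i\lambda_i=\kappa$. For all large $M'$, Theorem~\ref{thm:mom} for the type $-k$ reads
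\[
\sum_{w}\wt_{M'}(w)\,p_{\nu(w)}=\sum_\lambda\zeta_\lambda[M']_{\lambda^*}P_{\lambda^*}.
\]
By~\eqref{eq:xi}, the left side converges absolutely to a rational function of $M'$ in the region $|M'-N-b|>(1+|b|)(n_+-1)$. The identity therefore persists at $M'=N+b-L$.

At this point $[M']_{\lambda^*}=(-1)^n/[L]_\lambda$. This follows from the relation $(z)_{-m}(1-z)_m=(-1)^m$ between Pochhammer symbols and from $\kappa\equiv n \pmod 2$. After inverting the variables we get
\[
\sum_w\wt_{N+b-L}(w)\,p_{-\nu(w)}=(-1)^n\sum_\lambda\zeta_\lambda[L]_\lambda^{-1}P_\lambda .
\]
Apply $\cL_M$ and put $\sigma=(1,\dots,1)$. By~\eqref{eq:eigen}, the right side becomes $(-1)^n\EE_{\mathrm{Jacobi}}\,p_k$. On the left, only finitely many lists $-\nu(w)$ occur, and the negative entries of each have total absolute value at most $n_-$. So Theorem~\ref{thm:mom} applies, and turns the left side into the sum over all double walks.

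Double walks factorise over their components exactly as walks do, so the cumulant is the sum over the connected ones. A step that merges two components is again a join, so $g\ge0$. If there are $r$ steps in all, the product of the two weights is homogeneous of degree $-r$ in $M$, $\gamma$, $L$ and $L-N-b$. Moreover $f=\ell+\#\text{cuts}-\#\text{joins}$. Hence the power of $N$ is $f-r=2-\ell-2g-h$.
\end{proof}

\subsection{Complex exponents and reciprocity}

From now on $\Sigma=I$. We begin with polynomiality.

\begin{lem}\label{lem:poly}
There are integers $U_{g,h,r}(j)\ge0$, indexed by $j\in\Z_{\ge0}^\ell$ with $\sum_qj_q\le2r$, such that
\[
\Fsm_{g,h,r}(\mu)=\sum_jU_{g,h,r}(j)\prod_{q=1}^\ell\binom{\mu_q}{j_q}.
\]
If $r\ge1$, only indices with all $j_q\ge1$ occur.
\end{lem}

\begin{proof}
For $r=0$ the left side is $1$ if $(\ell,g,h)=(1,0,0)$, and $0$ otherwise. Let $r\ge1$, and call a letter \emph{used} if it occurs in some $\tau_t$. A connected walk uses $j_q\ge1$ letters of $I_q$, with $\sum_qj_q\le2r$.

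Erase the unused letters from the cycles of every $\pi_t$. This operation commutes with right multiplication by a transposition of used letters, and it does not affect whether two used letters share a cycle. After an increasing relabelling we obtain a connected walk of type $j$ that uses every letter and has the same $g,h,r$. The original walk is determined by this reduced walk and by the sets of used letters, which can be chosen freely. So we let $U_{g,h,r}(j)$ count the reduced walks.
\end{proof}

Put $u=1/c$, and consider the formal series
\[
G^{g,h}_\ell(z_1,\dots,z_\ell)=\sum_{k\in\Z_{\ge0}^\ell}\ \sum_{r\ge0}u^r\,\Fsm_{g,h,r}(k)\prod_qz_q^{-k_q-1},
\]
whose coefficients are polynomials in $u$. Let $y_i=x_i/M$ be the eigenvalues of $W/c$, and let $\mathcal R(z)=N^{-1}\sum_i(z-y_i)^{-1}$. By Theorem~\ref{thm:main}, as series in the $1/z_q$,
\begin{equation}\label{eq:G}
G_\ell:=\Big(\frac{N^2}a\Big)^{\ell-1}C_\ell\big(\mathcal R(z_1),\dots,\mathcal R(z_\ell)\big)=\sum_{g,h}\Big(\frac a{N^2}\Big)^g\Big(\frac bN\Big)^hG_\ell^{g,h}.
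\end{equation}
The terms in which some $k_q$ vanishes agree on the two sides by Lemma~\ref{lem:poly}.

For complex $u$ with $|u|<1$, consider the segment
\[
\Lambda_u=\{1+u+2t\sqrt u:\ -1\le t\le1\}=\{(1+\zeta\sqrt u)(1+\zeta^{-1}\sqrt u):\ |\zeta|=1\}.
\]
Both factors in the last expression have positive real part. Hence $\Lambda_u$ \emph{does not meet} $(-\infty,0]$. This is what makes the series in~\eqref{eq:complex} converge for every $c>1$.

\begin{lem}\label{lem:holo}
The series $G_\ell^{g,h}$ converges locally uniformly for $|u|<1$, $|z_q|>4$. It extends to a holomorphic function of $(u,z)$ on
\[
\mathcal U_\ell=\{(u,z):\ |u|<1,\ z_1,\dots,z_\ell\notin\Lambda_u\}.
\]
\end{lem}

\begin{proof}
We use the standard loop equations. Let $F$ be a polynomial in $y$ and let $m\ge0$. Integration by parts against $\omega_M(y)e^{-Mp_1(y)/a}$ gives
\[
\EE\Big[F\Big(Mp_{m+1}-(\gamma+b(m+1))p_m-\sum_{j=0}^mp_jp_{m-j}\Big)\Big]=a\,\EE\sum_iy_i^{m+1}\partial_iF .
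\]
There are no boundary terms, because $\gamma/a>-1$. Take for $F$ a product of power sums, and pass to cumulants and generating series. With $I=\{2,\dots,\ell\}$ we obtain
\begin{align*}
(z-1+u)\,G_\ell(z,z_I)={}&\mathbf 1\{\ell=1\}+uz\sum_{J\subset I}G_{|J|+1}(z,z_J)\,G_{\ell-|J|}(z,z_{I\setminus J})\\
&+\frac a{N^2}\,uz\,G_{\ell+1}(z,z,z_I)-\frac bN\,u\,\partial_z\big(zG_\ell(z,z_I)\big)\\
&+u\sum_{q\in I}\partial_{z_q}\frac{zG_{\ell-1}(z,z_{I\setminus q})-z_qG_{\ell-1}(z_q,z_{I\setminus q})}{z-z_q}.
\end{align*}
Each coefficient of this equation is a polynomial identity in $(u,a/N^2,b/N)$. As $c$, $\beta$ and $N$ vary, these triples form a Zariski dense set. We may therefore extract the coefficient of $(a/N^2)^g(b/N)^h$, and treat $u$ as a complex variable.

For $(\ell,g,h)=(1,0,0)$ we get $uz(G_1^{0,0})^2-(z-1+u)G_1^{0,0}+1=0$. Hence
\[
G_1^{0,0}=\frac2{z-1+u+Y},\qquad Y=(z-1-u)\sqrt{1-\frac{4u}{(z-1-u)^2}},
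\]
with the principal square root. The function $Y$ is holomorphic and has no zeros on $\mathcal U_1$. Since $(z-1+u)^2-Y^2=4uz$, the denominator of $G_1^{0,0}$ can vanish only if $u=0$ or $z=0$. There it equals $2(z-1)$ and $2(u-1)$, respectively, so it has no zeros on $\mathcal U_1$. This settles the first case.

In every other case, collect the terms containing $G_\ell^{g,h}$ on the left. Their total coefficient is $z-1+u-2uzG_1^{0,0}=Y$. The right side involves only series with a smaller value of $2g+h+\ell$. They are combined by products, derivatives, restriction to a diagonal and divided differences. These operations, and division by $Y$, preserve both properties in the statement. The Lemma follows by induction on $2g+h+\ell$.
\end{proof}

We also need the following case of~\cite[Proposition 1.1]{BG}. Consider $N$ points in a compact interval $\mathcal J$, with density proportional to $\prod_{i<j}|y_i-y_j|^\beta\prod_ie^{-NV(y_i)/a}$. Assume that $V=V_0+V_1/N$, with $V_0,V_1$ analytic near $\mathcal J$ and $V_0''>0$. Then $N^{2\ell-2}C_\ell(\mathcal R(z_1),\dots,\mathcal R(z_\ell))$ has an asymptotic expansion to all orders in nonnegative powers of $1/N$, uniformly on compact subsets of $(\C\setminus\mathcal J)^\ell$.

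\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The first assertion is Lemma~\ref{lem:poly}. For $|u|<1$, put
\[
\Phi^{g,h}(u)=\oint\cdots\oint G^{g,h}_\ell(z_1,\dots,z_\ell)\prod_q\frac{z_q^{k_q}\,dz_q}{2\pi\mathrm i},
\]
where the contours surround $\Lambda_u$ once in $\C\setminus(-\infty,0]$. The contours can be kept fixed under small changes of $u$. By Lemma~\ref{lem:holo}, $\Phi^{g,h}$ is therefore holomorphic in the unit disc. By Lemma~\ref{lem:poly} and the identity $\sum_{k\geq0}\binom kjz^{-k-1}=(z-1)^{-j-1}$, the coefficient of $u^r$ in $G_\ell^{g,h}$ is $\sum_jU_{g,h,r}(j)\prod_q(z_q-1)^{-j_q-1}$. Taking residues at $z_q=1$, we find the Taylor series
\begin{equation}\label{eq:Phi}
\Phi^{g,h}(u)=\sum_{r\ge0}\Fsm_{g,h,r}(k)\,u^r .
\end{equation}
It converges absolutely for $|u|<1$.

Now let $u=1/c$. We first confine the eigenvalues. By~\cite{DE}, the $y_i$ are distributed as the squared singular values of a bidiagonal matrix $Z$ with independent entries
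\[
Z_{ii}\sim\chi_{\beta(M-i+1)}/\sqrt{\beta M},\qquad Z_{i+1,i}\sim\chi_{\beta(N-i)}/\sqrt{\beta M}.
\]
Chernoff's bound gives $\mathbb P(|\chi_d-\sqrt d|>t)\le2e^{-t^2/2}$ for all $d>0$. Moreover $N-i\le u(M-i+1)$. Hence, outside an event of probability exponentially small in $N$,
\[
\tfrac12\sqrt{1-u}\le Z_{ii}\le2,\qquad Z_{i+1,i}\le\tfrac12(1+\sqrt u)\,Z_{ii}\qquad\text{for all }i.
\]
In that case $Z=(1+Z')\operatorname{diag}(Z_{ii})$ with $\|Z'\|\le\frac12(1+\sqrt u)<1$. So there is a compact interval $\mathcal J\subset(0,\infty)$, independent of $N$ and containing $\Lambda_u$ in its interior, such that $\mathbb P(y\notin\mathcal J^N)$ is exponentially small.

For an integer $d\ge|\operatorname{Re}k_q|$ we have $|\tr W^{k_q}|\le\tr W^d+\tr W^{-d}$. By Theorem~\ref{thm:main}, each moment of the right side stays bounded as $N\to\infty$. By the Cauchy--Schwarz inequality, conditioning on $y\in\mathcal J^N$ thus changes $\cC(k)$ by an exponentially small amount, for every fixed $k\in\C^\ell$.

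The conditioned ensemble satisfies the hypotheses of~\cite{BG}, with $V(y)=cy-(c-1-b/N)\log y$. Its correlator $G_\ell$ therefore has an expansion $\sum_eN^{-e}G_\ell^{\{e\}}$, with coefficients holomorphic on $(\C\setminus\mathcal J)^\ell$. Integrate this expansion against monomials on large circles, and use the previous paragraph for $k\in\Z_{\ge0}^\ell$. This shows that the Laurent coefficients of $G_\ell^{\{e\}}$ at infinity are those given by~\eqref{eq:G}. By Lemma~\ref{lem:holo} and analytic continuation,
\[
G_\ell^{\{e\}}=\sum_{2g+h=e}a^gb^h\,G_\ell^{g,h}\qquad\text{on }(\C\setminus\mathcal J)^\ell .
\]
Finally, integrate against $\prod_qz_q^{k_q}$ along contours surrounding $\mathcal J$ in $\C\setminus(-\infty,0]$. By Cauchy's formula, $c^{-\kappa}\cC(k)$ has the asymptotic expansion $\sum_{g,h}a^gb^hN^{-2g-h}\Phi^{g,h}(1/c)$. Together with~\eqref{eq:Phi}, this is~\eqref{eq:complex}.
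\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
For $k=-\mu$, fixed $c>1$ and large $N$, Theorem~\ref{thm:main} reads
\[
\cC(-\mu)=\sum_{g,j,t}\Big(\frac a{N^2}\Big)^gv^j\,(c-1-v)^{-n-t}\,\Fm_{g,j,t}(\mu),\qquad v=\frac bN .
\]
Insert the binomial series
\[
(c-1-v)^{-n-t}=\sum_{r\ge t}\binom{n+r-1}{r-t}(1+v)^{r-t}c^{-n-r},
\]
and compare the coefficient of $N^{-e}$ with the one in~\eqref{eq:complex}. Both are linear combinations of the polynomials $(1+b)^gb^{e-2g}$, with coefficients that do not depend on $\beta$. These polynomials vanish to distinct orders at $b=0$, so they are linearly independent. The two expansions therefore agree for each pair $(g,h)$ and every $c>1$. Equating the coefficients of $c^{-n-r}$ gives the claim.
\end{proof}

\end{document}
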